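\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\begin{document}
\title[Metric extension problem]{The metric extension problem for curvature cones and negative intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhu proved that every metric on the boundary of a compact $n$-manifold extends to a metric with $\Ric>Kg$. Under a hypothesis on the manifold, they also obtained extensions with negative sectional curvature. We strengthen their first theorem to all open convex curvature cones containing one model tensor. In particular, the extension can be made almost conformally flat and Ricci pinched, with a pinching constant that is optimal for concave boundary. On the negative side, we obtain extensions with $\Ric_k<0$ and convex boundary on every compact manifold, provided that $k\ge2$ and either $n\le\max\{k+2,5\}$ or $n<k+\sqrt k-1$. For $n\le5$ this is the optimal range of $k$. The proof also strengthens Lohkamp's theorem on negative Ricci curvature: every closed $4$-manifold admits $\Ric_2<0$, and every closed $n$-manifold admits $\Ric_k<0$ when $k<n<k+\sqrt k-2$.
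\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Gromov's $h$-principle \cite{Gro69}, a sign condition on curvature does not restrict the topology of a compact manifold as long as its boundary is left free. The \emph{metric extension problem} asks what happens once the boundary metric is fixed. Throughout, $M$ is a compact connected manifold of dimension $n\ge3$ with nonempty boundary.

\begin{question}
For which curvature conditions, and for which $M$, is every Riemannian metric on $\partial M$ induced by a metric on $M$ that satisfies the condition?
\end{question}

The answer is affirmative for all $M$ in the case of negative Ricci curvature, by Lohkamp \cite{Loh}, and of positive scalar curvature, by Shi, Wang and Wei \cite{SWW}. Wang and Zhu \cite{WZ} recently treated positive Ricci curvature and negative sectional curvature. We extend both of their main theorems.

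\subsection{Positive curvature conditions}
Theorem 1.3 of \cite{WZ} provides extensions with $\Ric>Kg$ for any $K$. Our first result controls the entire curvature tensor.

A \emph{curvature cone} is an open convex $O(n)$-invariant cone $C$ of algebraic curvature tensors on $\R^n$. Let $I$ be the curvature tensor of the unit sphere. For a unit vector $\nu$, let $E$ be the tensor whose curvature operator is the orthogonal projection onto $\nu\wedge\R^n$.

\begin{theorem}\label{thm:cone}
Let $\sigma\in\{1,-1\}$, let $K\ge0$, and let $C$ be a curvature cone with $\sigma E\in C$. Then every metric on $\partial M$ extends to a metric on $M$ with $\Rm-\sigma KI\in C$ at every point. The boundary can be made umbilical. It is strictly concave if $\sigma=1$ and strictly convex if $\sigma=-1$.
\end{theorem}

The choice $C=\{\Ric>0\}$ recovers \cite[Theorem 1.3]{WZ}. The condition $E\in C$ also appears in Frerichs' work on gluing and on deforming second fundamental forms \cite{Fre}. Narrow cones give the following statement, in which $\mathcal R$ is the curvature operator and $\mathcal W$ the Weyl tensor.

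\begin{corollary}\label{cor:pinch}
For all $K,\varepsilon>0$, every metric on $\partial M$ has an extension $g$ with
\[
\scal>K,\quad \Ric>\Big(\frac1{2(n-1)}-\varepsilon\Big)\scal\cdot g,\quad \mathcal R>-\varepsilon\scal,\quad |\mathcal W|<\varepsilon\scal .
\]
For $n=4$, the extension can also be given positive isotropic curvature. In every dimension there is another extension, with strictly convex boundary, such that $\scal<-K$ and $\mathcal R<\varepsilon|\scal|$.
\end{corollary}

Among positivity conditions, the hypothesis of Theorem \ref{thm:cone} is sharp.

\begin{proposition}\label{prop:sharp}
Let $C$ be a curvature cone with $I\in C$ and $E\notin C$. If $\Rm^g\in C$, then the second fundamental form of $\partial M$ is indefinite wherever the boundary metric has nonpositive scalar curvature.
\end{proposition}

Thus, if $I\in C$, all boundary metrics extend with concave boundary if and only if $E\in C$. In particular, the constant $\frac1{2(n-1)}$ is optimal for such extensions. For $n=3$, the condition $E\in C$ is necessary even if the shape of the boundary is left free, since a closed hyperbolic surface carries no line field.

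\subsection{Negative curvature conditions}
A metric has $\Ric_k<0$ if $\sum_{i=1}^k\sec(v\wedge e_i)<0$ for all orthonormal vectors $v,e_1,\dots,e_k$. This means negative sectional curvature for $k=1$ and negative Ricci curvature for $k=n-1$.

Let $\mathcal C_n$ be the class of compact $n$-manifolds carrying a metric with $\sec<0$ whose boundary has at most one negative principal curvature at each point. Theorem 1.8 of \cite{WZ} solves the extension problem for $k=1$ on this class, and Proposition 1.7 of \cite{WZ} shows that some hypothesis on $M$ is needed. To our knowledge, $k=n-1$ was the only case known without such a hypothesis.

Put $J(1)=1$. For $k\ge2$, let $J(k)$ be the largest integer $j$ such that
\[
j\le\max\{k+1,4\}\qquad\text{or}\qquad j<k+\sqrt k-2 .
\]

\begin{theorem}\label{thm:neg}
Let $1\le k<n$. Suppose that $M$ is obtained from a manifold in $\mathcal C_n$ by attaching handles of index at most $\min\{J(k),n-1\}$. Then every metric on $\partial M$ extends to a metric with $\Ric_k<0$ and strictly convex umbilical boundary. In particular, this holds for every $M$ if $k\ge2$ and
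\[
n\le\max\{k+2,5\}\qquad\text{or}\qquad n<k+\sqrt k-1 .
\]
\end{theorem}

The case $k=1$ contains the sectional curvature statement of \cite[Theorem 1.8]{WZ}. The two signs behave very differently: extensions with $\Ric_k>0$ are locally obstructed as soon as $n-k\ge3$ \cite[Theorem 1.5]{WZ}, whereas $n-k$ is unbounded in Theorem \ref{thm:neg}. In low dimensions we get a complete answer.

\begin{corollary}\label{cor:low}
Let $3\le n\le5$ and $1\le k<n$. The extension problem for $\Ric_k<0$ is solvable for all compact $n$-manifolds and all boundary metrics if and only if $k\ge2$.
\end{corollary}

Theorem \ref{thm:neg} is proved together with a statement about closed manifolds.

\begin{theorem}\label{thm:closed}
If $2\le k<n\le J(k)$, then every closed $n$-manifold admits a metric with $\Ric_k<0$.
\end{theorem}

The case $n=k+1$ is due to Gao and Yau \cite{GY} for $n=3$ and to Lohkamp \cite{Loh} in general. Our argument reproves it. The other cases appear to be new.

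We expect Corollary \ref{cor:low} to hold in all dimensions, but we have not proved this. The first open cases are $n=6$ and $k=2,3$. The dimension restriction enters only through Proposition \ref{prop:seed}.

\subsection{Outline of the proof}
Theorem \ref{thm:cone} uses the boundary replacement method of \cite{SWW,WZ}. The additional point is that the curvature of a rapidly traversed, almost conformal neck is dominated by a multiple of $E$.

For Theorem \ref{thm:neg}, we attach thin handles to a convex boundary, in the spirit of \cite{LM}. The core of a $j$-handle must be a disc with $\Ric_k<0$ and prescribed concave boundary, which leads to the closed problem in dimension $j$.

To solve that problem, we place in a coordinate ball a domain $X$ with $\Ric_k<0$ and concave boundary. By induction, the complement of $X$ has such a metric with convex boundary. The two pieces can be glued only if $\partial X$ is concave enough, measured in a scale-invariant way. The key step is a neck which increases this concavity without bound when $k\ge2$. It is a sequence of Kasner metrics, reminiscent of the oscillations in \cite{BKL}. In dimensions $3$ and $4$, the domain $X$ is a hyperbolic link complement; the idea of starting from hyperbolic links goes back to \cite{GY,Bro}. In higher dimensions, $X$ is a multiply warped product.

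\subsection{Organization of the paper}
Sections \ref{sec:neck} and \ref{sec:corner} treat necks and corners. Section \ref{sec:cone} proves the results on curvature cones, and Section \ref{sec:neg} those on $\Ric_k<0$.

\section{Neck construction}\label{sec:neck}

\subsection{Notation and conventions}
Curvature tensors are symmetric forms on bivectors, and we compare them with a cone by means of orthonormal frames. We write $\owedge$ for the Kulkarni--Nomizu product and $h\wedge h=\frac12h\owedge h$. Thus $I=g\wedge g$ and $E=g\owedge\nu^2$. Every curvature cone satisfies $C+\overline C\subset C$.

For a unit vector $v$ in a subspace $W$ with orthonormal basis $\{e_a\}$, put
\[
R(v,W)=\sum_aR(v\wedge e_a,v\wedge e_a).
\]
Then $\Ric_k<0$ means that $R(v,W)<0$ whenever $\dim W=k+1$. The condition is vacuous in dimensions at most $k$. We repeatedly use the following elementary fact.
\begin{itemize}
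\item[($*$)] Let $f_0$ and $f_1\le0$ be continuous functions on a compact space, with $f_0<0$ on $\{f_1=0\}$. Then $f_0+Lf_1<0$ for all large $L$.
\end{itemize}

Let $\Sigma$ be closed and $g=u(t)^2dt^2+\gamma_t$ on $\Sigma\times[0,1]$. Put $\nu=u\,dt$ and $B=\frac12\gamma_t'$. The boundary of $\{t\le t_0\}$ has second fundamental form $A=B/u$, and $A>0$ means strict convexity. For a symmetric form $h$ on $T\Sigma$, put $S(h)=-h\owedge\nu^2$. By \cite[Proposition 2.1]{WZ},
\begin{equation}\label{eq:curv}
u^2\Rm=u^2\Rm^{\gamma_t}-B\wedge B+u\,\mathcal D+S\Big(-\frac{u'}uB+B'-B^2\Big).
\end{equation}
Here the Codazzi term $\mathcal D$ is linear in $\nabla^{\gamma_t}B$ and pairs $\wedge^2T\Sigma$ with $\nu\wedge T\Sigma$. The \emph{tangential part} of a curvature tensor is its restriction to $\wedge^2T\Sigma$.

We treat two settings at once. In each, $U$ is an open convex cone of symmetric forms on $T\Sigma$, defined relative to the slice metric.
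\begin{itemize}
\item[(A)] The condition is $\Rm-\sigma KI\in C$, where $\sigma E\in C$. We let $U=\{h:S(h)\in C\}$, which contains $-\sigma\gamma_t$. Every tangential part is called \emph{admissible}.
\item[(B)] The condition is $\Rm\in C=\{\Ric_k<0\}$, and $K=0$. We let $U=\{h>0\}$. A tangential part is \emph{admissible} if it has $\Ric_k<0$.
\end{itemize}

\begin{lemma}\label{lem:dom}
If $h\in U$, then $S(h)\in\overline C$. Let $(R,h)$ range over a compact set of pairs such that $h\in U$ and $R$ has admissible tangential part. Then $R+LS(h)\in C$ for all large $L$, uniformly in $(R,h)$.
\end{lemma}

\begin{proof}
In (A), this holds because $C$ is an open cone. In (B), the form $S(h)$ is nonpositive with kernel $\wedge^2T\Sigma$. Hence $S(h)(v,W)=0$ only if $W\subset T\Sigma$, and ($*$) applies.
\end{proof}

\subsection{Necks}
The next lemma generalizes \cite[Lemmas 2.2 and 2.4]{WZ} and uses the same lapse function.

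\begin{lemma}\label{lem:neck}
Let $\gamma_t$, $t\in[0,1]$, be a smooth path of metrics with $B\in U$ everywhere. There is $\Theta>0$ such that $\varepsilon^2e^{-2\Theta t}dt^2+\gamma_t$ satisfies the curvature condition for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Since $u\le\varepsilon$, formula \eqref{eq:curv} gives
\[
u^2(\Rm-\sigma KI)=-B\wedge B+S(B'-B^2)+\Theta S(B)+O(\varepsilon).
\]
The tensor $-B\wedge B$ is admissible, because in (B) it is negative definite. Choose $\Theta$ by Lemma \ref{lem:dom}, and then take $\varepsilon$ small.
\end{proof}

Since $U$ is open and convex, a piecewise linear path with $B\in U$ can be smoothed near its break points without losing this property.

\section{Corner smoothing}\label{sec:corner}

Let $h$ be positive definite. A symmetric form is \emph{$2$-convex with respect to $h$} if any two of its eigenvalues relative to $h$ have nonnegative sum. It is \emph{strictly} $2$-convex if these sums are positive.

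The following lemma belongs to the family of gluing results initiated by Perelman \cite{Per}. For setting (A), see \cite[Theorem B]{Fre}. For setting (B) with $k=1$, see \cite[Theorem 3.4]{WZ}, from which we take the $2$-convexity hypothesis.

\begin{lemma}\label{lem:corner}
Let $g=dt^2+\gamma_t$ be continuous. Suppose that it is smooth and satisfies the curvature condition on each of $\{t\le0\}$ and $\{t\ge0\}$. Put $A_\pm=B(0^\pm)$ and assume that $h=A_+-A_-\in U$. In setting {\rm(B)}, assume also that $A_-$ is $2$-convex with respect to $h$. Then $g$ can be changed in an arbitrarily small neighborhood of $\{t=0\}$ to a smooth metric satisfying the condition.
\end{lemma}

\begin{proof}
Let $\rho$ be a smooth function of integral one, positive on $(-1,1)$ and zero elsewhere. Put $\rho_\delta(t)=\delta^{-1}\rho(t/\delta)$. Fix a cutoff function $\chi(t)$ equal to $1$ near $0$, and set
\[
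\tilde\gamma=\chi\,(\rho_\delta*\gamma)+(1-\chi)\gamma .
\]
On $|t|\ge\delta$, the new metric is $C^2$-close to $g$, so it satisfies the condition for small $\delta$.

For $|t|\le\delta$, put $s=\int_{-1}^{t/\delta}\rho$ and $A_s=A_-+sh$. Up to errors that are $O(\delta)$ in $C^2(\Sigma)$,
\[
\tilde\gamma=\gamma_0,\qquad \tilde B=A_s,\qquad \tilde B'=\rho_\delta h+sB'(0^+)+(1-s)B'(0^-).
\]
By \eqref{eq:curv},
\[
\Rm-\sigma KI=R_s+O(\delta)+\rho_\delta S(h).
\]
Here $R_s$, $s\in[0,1]$, is a continuous family independent of $\delta$. The tensors $R_0$ and $R_1$ are the one-sided values of $\Rm^g-\sigma KI$, so they lie in $C$. In $\tilde\gamma$-orthonormal frames, $h$ stays in a compact subset of $U$.

We claim that the tangential part of $R_s$ is admissible. Only (B) needs proof, and there this part is $\Rm^{\gamma_0}-A_s\wedge A_s$. In an $h$-orthonormal basis diagonalizing $A_-$, with eigenvalues $\lambda_i$, the form $A_s\wedge A_s-A_-\wedge A_-$ is diagonal with entries $s(\lambda_i+\lambda_j)+s^2\ge0$. So the tangential part of $R_s$ is at most that of $R_0$, and the claim follows.

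By Lemma \ref{lem:dom}, there is $L$, independent of small $\delta$, such that the condition holds wherever $\rho_\delta\ge L$. Where $\rho_\delta<L$, we have $\rho(t/\delta)<L\delta$. There $s$ is uniformly close to $0$ or $1$ for small $\delta$, so $R_s+O(\delta)\in C$. Adding $\rho_\delta S(h)\in\overline C$ preserves this.
\end{proof}

In particular, in setting (B) every corner with $A_+>A_->0$ can be smoothed.

\section{Extension and obstruction results for curvature cones}\label{sec:cone}

\subsection{Extension}
\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $\gamma$ be the given boundary metric. Averaging $\sigma E$ over $O(n)$ shows that $\sigma I\in C$, so constant curvature $\sigma(K+1)$ satisfies the condition. The condition is open and invariant under diffeomorphisms, and this tensor provides a formal solution. By Gromov's $h$-principle \cite{Gro69}, the open manifold obtained by adding a collar to $M$ carries a metric $\bar g$ satisfying the condition.

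\emph{Step 1.} We find a metric $g_0$ on $M$ satisfying the condition, and a path $\gamma_t$ from $g_0|_{\partial M}$ to $\gamma$ such that $B\in U$ and $\gamma_t$ is a constant multiple of $\gamma$ for $t$ near $1$.

Suppose that $\sigma=1$. Choose $\Lambda>2$ with $\Lambda\gamma>\bar g|_{\partial M}$. By the Nash--Kuiper theorem, the inclusion of $\partial M$ is smoothly isotopic to an embedding whose induced metric $\gamma_0$ is as $C^0$-close to $\Lambda\gamma$ as we like; see \cite[Section 2.4]{Gro17} and the proof of \cite[Lemma 4.2]{WZ}. Extend the isotopy to the ambient manifold, and let $g_0$ be the pullback of $\bar g$ to $M$. Along the piecewise linear path through $\gamma_0$, $2\gamma$ and $\gamma$, the tensor $B$ is close to a negative multiple of $\gamma_t$. Hence it lies in $U$.

Suppose that $\sigma=-1$. Fix a path $\hat\gamma_t$ from $\bar g|_{\partial M}$ to $\gamma$ that is constant near $t=1$. Put $\gamma_t=e^{L(t-1)}\hat\gamma_t$ and $g_0=e^{-L}\bar g$. For large $L$ we have $B\in U$. The metric $g_0$ satisfies the condition because
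\[
e^L\Rm^{\bar g}+KI=e^L(\Rm^{\bar g}+KI)+(e^L-1)K(-I)\in C .
\]

\emph{Step 2.} Attach the neck of Lemma \ref{lem:neck} to $(M,g_0)$. The jump at the corner is $h=\varepsilon^{-1}B|_{t=0}-A_-$, which lies in $U$ for small $\varepsilon$. Smooth the corner by Lemma \ref{lem:corner}, and absorb the neck into $M$ by a diffeomorphism that is the natural identification on the boundary. The new boundary has metric $\gamma$, and its second fundamental form is a positive multiple of $-\sigma\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pinch}]
The tensor $E$ satisfies
\[
\mathcal W=0,\qquad\mathcal R\ge0,\qquad\Ric=g+(n-2)\nu^2,\qquad\scal=2(n-1).
\]
For $n=4$, all its isotropic curvatures equal $2$. So the stated scale-invariant inequalities, together with $\scal>0$, define a curvature cone containing $E$. This cone also contains $I$, and Theorem \ref{thm:cone} applies. For the last assertion, use $-E$.
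\end{proof}

\subsection{An obstruction}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
At a boundary point, average $\Rm$ over the stabilizer $O(n-1)$ of the normal. The result lies in $C$ and has the form $\alpha I+\beta E$. By the Gauss equation,
\[
(n-1)(n-2)\alpha=\scal^\gamma-(\tr A)^2+|A|^2 .
\]
If $\scal^\gamma\le0$ and $A$ is semidefinite, then $\alpha\le0$. Adding $-\alpha I\in\overline C$ gives $\beta E\in C$, and so $\beta\le0$. Averaging over $O(n)$ then puts a nonpositive multiple of $I$ in $C$. Hence $0\in C$, so $C$ is the whole space. This contradicts $E\notin C$.
\end{proof}

\section{Extension and obstruction results for negative curvature conditions}\label{sec:neg}

We now work in setting (B) and call a metric \emph{$k$-negative} if $\Ric_k<0$. A compact manifold is \emph{convex} or \emph{concave} if its boundary is strictly so. A metric on a larger manifold \emph{retains} $g$ if it agrees with a constant multiple of $g$ outside a collar of the old boundary. In all constructions below, this collar can be taken arbitrarily thin.

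\subsection{Convex boundaries and handles}
We use \cite[Lemma 5.5]{WZ}: if a symmetric tensor on a closed $m$-manifold has at least $m-1$ positive eigenvalues everywhere, then it is strictly $2$-convex with respect to some Riemannian metric. The next lemma adapts the proof of \cite[Theorem 1.8]{WZ}.

\begin{lemma}\label{lem:replace}
Let $(Y^n,g)$ be compact and $k$-negative, with at least $n-2$ positive principal curvatures at each boundary point. Let $\gamma$ be any metric on $\partial Y$. After a collar is added to $Y$, there is a $k$-negative metric that retains $g$ and has the following form near the new boundary:
\begin{equation}\label{eq:end}
dr^2+f(r)^2\gamma,\qquad r\le0,\quad f(0)=1,\quad f'>1,\quad f''>0 .
\end{equation}
There it has negative sectional curvature.
\end{lemma}

\begin{proof}
Scale $g$ so that $\gamma_0=g|_{\partial Y}<\gamma/2$. Choose a metric $b$ with respect to which the second fundamental form $A_-$ is strictly $2$-convex. For small $\delta>0$, the piecewise linear path through $\gamma_0$, $\gamma_0+\delta b$, $\gamma/2$ and $\gamma$ has $B>0$. Lemma \ref{lem:neck}, applied with $k=1$, turns it into a neck of negative sectional curvature. For small $\varepsilon$, this neck ends in the form \eqref{eq:end}.

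The jump $h=\varepsilon^{-1}B|_{t=0}-A_-$ is a positive multiple of a form close to $b$. Strict $2$-convexity is an open condition and is unchanged by scaling $h$. So Lemma \ref{lem:corner} applies.
\end{proof}

For fixed $k$, consider the following statement, which is trivial for $j\le k$.
\begin{itemize}
\item[$(\mathrm P_j)$] Every convex $k$-negative metric on a round disc $\mathbb D^j\subset\Sp^j$ is retained by a $k$-negative metric on $\Sp^j$.
\end{itemize}

\begin{lemma}\label{lem:handle}
Let $1\le j\le n-1$ and assume $(\mathrm P_j)$. If $(Y^n,g)$ is convex and $k$-negative, then any manifold obtained from $Y$ by attaching a $j$-handle has a convex $k$-negative metric retaining $g$.
\end{lemma}

\begin{proof}
\emph{Step 1: The core.} Apply Lemma \ref{lem:replace} with a metric $\gamma$ that equals $g_{\Sp^{j-1}}+dy^2$ on the attaching region $\Sp^{j-1}\times\mathbb D^{n-j}$. Denote the result by $(Y,g)$ again. Extend $f$ slightly, so that \eqref{eq:end} is defined and has negative sectional curvature for $-\delta\le r\le3\delta$. The submanifold $P_0=\{y=0\}$ is totally geodesic, with metric $dr^2+f^2g_{\Sp^{j-1}}$.

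We claim that $P_0\cap\{r\le2\delta\}$ is a boundary collar of a $k$-negative $j$-disc $(P,g_P)$, with $\partial P=\{r=-\delta\}$. This is clear for $j\le k$. For $j>k$, we use $f'>1$ and $f''>0$ to continue $f$ to the left, with $f''>0$, until it equals $\sinh(r-r_0)$ near a zero $r_0$. This realizes $P_0$ as a collar in a convex ball of negative curvature. Apply $(\mathrm P_j)$, rescale, and remove $\{r<-\delta\}$.

\emph{Step 2: Thickening the core.} The normal frame $f^{-1}\partial_{y_a}$ is parallel along $P_0$. In the associated Fermi coordinates $z\in\R^{n-j}$, we have $g=g_P+dz^2+O(|z|^2)$. As in the proof of \cite[Theorem 1.10(ii)]{WZ}, consider
\[
g_L=e^{L|z|^2}(g_P+dz^2)\qquad\text{on }P\times\R^{n-j}.
\]
Along $P$, its curvature is $\Rm^{g_P}-L\,g_L\owedge dz^2$. The second term is nonpositive, and it vanishes on a pair $(v,W)$ only if $W\subset TP$. By ($*$), the metric $g_L$ is $k$-negative along $P$ for large $L$.

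Interpolate from $g$ to $g_L$ by a cutoff function on $P$ that varies only in $\delta<r<2\delta$. The two metrics agree to first order along $P$. So along $P$, the curvature of the interpolated metric is a convex combination of their curvatures. Consequently, the new metric is $k$-negative near $Y\cup P$, the submanifold $P$ is totally geodesic, and $R(x,\xi,\xi,x)<0$ for nonzero $x$ tangent and $\xi$ normal to $P$.

\emph{Step 3: The boundary.} Consider the tube of radius $\varepsilon$ about $P$. By the Jacobi equation, its second fundamental form at $\exp(\varepsilon\xi)$ has the block
\[
-\varepsilon R(\cdot,\xi,\xi,\cdot)+O(\varepsilon^2)
\]
along $P$, the block $\varepsilon^{-1}+O(\varepsilon)$ along the normal sphere, and mixed terms $O(\varepsilon)$. It is therefore positive definite for small $\varepsilon$.

The tube meets $\partial Y$ transversally. Near the intersection, the union of $Y$ and the tube is $\{\min(\rho_1,\rho_2)\le0\}$, where $\rho_1=r$ and $\rho_2=\operatorname{dist}(\cdot,P)-\varepsilon$. Both functions have strictly convex level sets. Round the corner by replacing the minimum with a smooth approximation $\mu$ whose partial derivatives satisfy $\mu_1,\mu_2\ge0$ and $\mu_1+\mu_2=1$. On the $(n-2)$-dimensional space $\ker d\rho_1\cap\ker d\rho_2$,
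\[
\nabla^2\big(\mu(\rho_1,\rho_2)\big)=\mu_1\nabla^2\rho_1+\mu_2\nabla^2\rho_2>0 .
\]
The rounded domain is $Y$ with the given framed handle attached, and its boundary has at least $n-2$ positive principal curvatures. Now apply Lemma \ref{lem:replace}.
\end{proof}

\subsection{Filling in concave boundaries}
In this subsection and the next, $c=n-k\ge1$. Thus the subspaces $W$ in the definition of $\Ric_k$ have codimension $c-1$.

\begin{lemma}\label{lem:factor}
Let $V\subset\R^n$ have dimension $d>c$. Let $R$ be a curvature tensor on $V$ with $\Ric_{d-c}<0$, extended by zero to $\R^n$. If $W$ has codimension $c-1$ and $v\in W$, then $R(v,W)\le0$, with equality only if $v\perp V$.
\end{lemma}

\begin{proof}
Let $x$ be the projection of $v$ to $V$. We may assume that $x\ne0$. Let $\mathcal J$ be the Jacobi operator of $x$ on $V$, and let $Q$ be the compression to $V$ of the orthogonal projection onto $W$. Then
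\[
R(v,W)=\tr(\mathcal JQ),\qquad0\le Q\le1,\qquad\tr Q\ge d-c+1 .
\]
The eigenvalues of $\mathcal J$ are $0$ and $\mu_1\ge\dots\ge\mu_{d-1}$, where $\mu_1+\dots+\mu_{d-c}<0$. In particular $\mu_{d-c}<0$. So the $d-c+1$ largest eigenvalues are $0,\mu_1,\dots,\mu_{d-c}$, and all the others are negative. It follows that $\tr(\mathcal JQ)\le\mu_1+\dots+\mu_{d-c}<0$.
\end{proof}

\begin{definition}
A metric on a closed $(n-1)$-manifold is \emph{split} if the tangent bundle is an orthogonal sum of parallel subbundles $\xi_1,\dots,\xi_m$ of ranks $d_i<k$, and each local factor either is flat or has $d_i>c$ and $\Ric_{d_i-c}<0$.
\end{definition}

For $k\ge2$, every flat torus is split. The next proposition is the main step. It assumes no inequality between the second fundamental forms of the two pieces.

\begin{proposition}\label{prop:fill}
Let $X^n$ be concave and $k$-negative, with split boundary metric $\gamma$. Let $(Y^n,g)$ be convex and $k$-negative. For any diffeomorphism $\partial Y\to\partial X$, the manifold $X\cup Y$ has a $k$-negative metric retaining $g$.
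\end{proposition}

\begin{proof}
\emph{Step 1: One Kasner metric.} Put
\[
\eta=\frac1n,\qquad p=1+\eta,\qquad \beta=\frac1{2n^2}.
\]
Let $\xi$ be one of the $\xi_i$, and let $\zeta$ be its orthogonal complement in $T\partial X$. Then $\dim\zeta\ge n-k=c$. We claim that for any split metric $\gamma$ and any $t_0>0$, the metric
\begin{equation}\label{eq:kasner}
dt^2+(t/t_0)^{2\beta}\gamma|_\xi+(t/t_0)^{2p}\gamma|_\zeta,\qquad t>0,
\end{equation}
is $k$-negative.

By \eqref{eq:curv}, its curvature is the sum of the intrinsic curvature of the slice and $t^{-2}R'$, where
\[
R'=\beta(1-\beta)\Pi_{t\xi}-p\eta\,\Pi_{t\zeta}-\beta p\,\Pi_{\xi\zeta}-\beta^2\Pi_{\xi\xi}-p^2\Pi_{\zeta\zeta}.
\]
Here $\Pi_{t\xi}$ is the orthogonal projection onto $\partial_t\wedge\xi$, and the other projections are defined similarly. By Lemma \ref{lem:factor}, the intrinsic curvature contributes at most $0$ to $\Rm(v,W)$.

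Write $v=\tau\partial_t+x+y$ with $x\in\xi$ and $y\in\zeta$. Summing over an orthonormal basis of the whole tangent space gives
\[
\Pi_{t\xi}(v,W)\le n\tau^2+|x|^2 .
\]
Since $\dim\zeta\ge c$, the space $W\cap\zeta$ contains a unit vector. Using this vector alone gives
\[
\Pi_{t\zeta}(v,W)\ge\tau^2,\qquad\Pi_{\xi\zeta}(v,W)\ge|x|^2 .
\]
Therefore
\[
R'(v,W)\le(n\beta-p\eta)\tau^2-\beta\eta|x|^2 ,
\]
which is negative unless $v\in\zeta$. If $v\in\zeta$, then every $v\wedge e$ is orthogonal to $\partial_t\wedge\xi$. Since $R'$ is negative definite on that orthogonal complement, we again have $R'(v,W)<0$. This proves the claim.

\emph{Step 2: Increasing the concavity.} We say that the \emph{concavity is at least $\lambda$} if $B\ge\lambda\gamma_t$ on the boundary, where $t$ is arclength increasing into the manifold. This holds for $X$ with some $\lambda>0$.

Fix $\theta\in(0,1)$ and put $t_0=2/\lambda$. Attach to $X$ the part $\theta t_0\le t\le t_0$ of \eqref{eq:kasner}, along $t=t_0$. At the corner,
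\[
0<A_-\le(p/t_0)\gamma<\lambda\gamma\le A_+ ,
\]
so Lemma \ref{lem:corner} applies. The new boundary metric is again split. Its lengths have been multiplied by $\theta^\beta$ along $\xi$ and by $\theta^p$ along $\zeta$. Its concavity is at least $\beta/(\theta t_0)=\lambda\beta/(2\theta)$.

Do this successively for $\xi=\xi_1,\dots,\xi_m$. The final boundary metric is $a^2\gamma$, and the final concavity is at least $\lambda'$, where
\[
a=\theta^{\beta+(m-1)p},\qquad\lambda'=\lambda\Big(\frac\beta{2\theta}\Big)^m .
\]
Since $m\le n-1$, we have $\beta+(m-1)\eta<1$. Hence
\begin{equation}\label{eq:gain}
a\lambda'=\lambda(\beta/2)^m\,\theta^{\beta+(m-1)\eta-1}\longrightarrow\infty\qquad\text{as }\theta\to0 .
\end{equation}

\emph{Step 3: Gluing.} Identify $\partial Y$ with $\partial X$. By Lemma \ref{lem:replace}, we may assume that $Y$ ends in the form \eqref{eq:end}. Put $s=f'(0)$. By \eqref{eq:gain}, we can choose $\theta$ with $a\lambda'>s+1$.

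Scale $Y$ so that $f(0)<a$; this does not change the slope $s$. Continue $f$, keeping $f''>0$ and $f'<s+1$, until $f=a$. The sectional curvature stays negative because $f'$ increases. The two boundary metrics now agree, and
\[
0<A_-=\frac{f'}a\,a^2\gamma<\lambda'a^2\gamma\le A_+ .
\]
Lemma \ref{lem:corner} completes the proof.
\end{proof}

\subsection{Concave domains in Euclidean space}
The next lemma shows that sufficiently many negatively curved fibers compensate for the curvature of an arbitrary base.

\begin{lemma}\label{lem:warp}
Let $(N,g_N)$ be compact, possibly with boundary, and let $\psi\colon N\to\R^q$ be an immersion. Let $(Z_i,g_i)$, $1\le i\le q$, be closed manifolds of dimensions $d_i>c$ with $\Ric_{d_i-c}<0$. For suitable $L,T>0$, the metric
\[
g_N+\sum_ie^{2(L\psi_i-T)}g_i
\]
on $N\times Z_1\times\dots\times Z_q$ has $\Ric_{\ell-c}<0$, where $\ell$ is the total dimension.
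\end{lemma}

\begin{proof}
In orthonormal frames adapted to the product,
\[
\Rm=R'+e^{2T}R'',\qquad R''=\sum_ie^{-2L\psi_i}\Rm^{g_i},
\]
and $R'$ is independent of $T$. Let $W$ have codimension $c-1$. By Lemma \ref{lem:factor}, we have $R''(v,W)\le0$, with equality only if $v\in TN$.

For a unit vector $v\in TN$, the Jacobi operator of $R'$ equals that of $g_N$ on $TN$. On $TZ_i$ it is the scalar $-L^2d\psi_i(v)^2-L\nabla^2\psi_i(v,v)$. Every $TZ_i$ meets $W$ nontrivially, so
\[
R'(v,W)\le-L^2|d\psi(v)|^2+O(L).
\]
Since $\psi$ is an immersion, this is uniformly negative for large $L$. Fix such an $L$ and choose $T$ by ($*$).
\end{proof}

We use two results on hyperbolic manifolds.
\begin{itemize}
\item[(H1)] In every dimension $d\ge2$ there is a closed, stably parallelizable hyperbolic manifold. Indeed, closed hyperbolic manifolds exist \cite{Bor}, and each has a stably parallelizable finite cover \cite{Sul}.
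\item[(H2)] The standard smooth $\Sp^4$ contains five disjoint tori whose complement has a complete hyperbolic metric of finite volume, with $3$-tori as cusp sections \cite{Iv1,Iv2}.
\end{itemize}

\begin{proposition}\label{prop:seed}
If $2\le k<n\le J(k)$, then some compact smooth domain $X\subset\R^n$ has a concave $k$-negative metric with split boundary.
\end{proposition}

\begin{proof}
For $n=3$, take the complement of the figure-eight knot. For $n=4$, take the manifold in (H2). Truncating the cusps along horospheres gives a concave hyperbolic domain bounded by flat tori.

Now let $n\ge5$, so that either $c=1$ or $k>(c+2)^2$. It suffices to find closed manifolds $F_1,F_2$, each with $\dim F_i>c$ and $\Ric_{\dim F_i-c}<0$, such that
\[
X=[0,1]\times F_1\times F_2
\]
is $n$-dimensional and embeds in $\R^n$. Indeed, apply Lemma \ref{lem:warp} to a regular curve $\psi\colon[0,1]\to\R^2$ with $\psi'(0)=(1,1)$ and $\psi'(1)=(-1,-1)$. The resulting metric on $X$ is $k$-negative and concave at both ends. Its boundary metrics are products of rescaled metrics on $F_1$ and $F_2$. They are split because $\dim F_i\le n-1-(c+1)<k$.

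Call a closed manifold $Z$ \emph{$l$-embeddable} if $Z\times\R^l$ embeds in $\R^{\dim Z+l}$. This property persists when $l$ increases. We use the following facts.
\begin{itemize}
\item Spheres and orientable surfaces are $1$-embeddable.
\item A stably parallelizable $d$-manifold is $(d+1)$-embeddable. Its normal bundle in $\R^{2d+1}$ is stably trivial of rank greater than $d$, and hence trivial.
\item An orientable $3$-manifold is $3$-embeddable. Its normal bundle in $\R^6$ is a spin bundle of rank $3$, and hence trivial.
\item If $Z$ is $1$-embeddable and $Z'$ is $(\dim Z+1)$-embeddable, then $Z\times Z'$ is $1$-embeddable. This follows from $Z'\times Z\times\R\subset Z'\times\R^{\dim Z+1}$.
\end{itemize}

If $c=1$, let $F_1$ be a closed orientable hyperbolic surface. Let $F_2$ be a product of closed orientable hyperbolic manifolds of dimensions $2$ and $3$, of total dimension $n-3$. Both have negative Ricci curvature, and $F_1\times F_2$ is $1$-embeddable.

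If $k>(c+2)^2$, put $d=c+1$. Then $n\ge d^2+3d+1$, so we can write
\[
n=1+d+qd+e,\qquad q\ge d+1,\quad d\le e<2d .
\]
By (H1), choose closed stably parallelizable hyperbolic manifolds $Z^d$ and $F_2^e$. Let $F_1$ be the product of $\Sp^d$ and $q$ copies of $Z$. Lemma \ref{lem:warp}, applied to $\Sp^d\subset\R^{d+1}\subset\R^q$, gives $F_1$ a metric with $\Ric_{\dim F_1-c}<0$. Starting from $\Sp^d$ and adding one factor at a time, we see that $F_1\times F_2$ is $1$-embeddable.
\end{proof}

\subsection{Solvability of the extension problem}
The following statement contains Theorem \ref{thm:closed}, since a disc always has a convex hyperbolic metric.

\begin{theorem}\label{thm:relative}
Let $2\le k<n\le J(k)$. Let $N^n$ be closed and connected, and let $D\subset N$ be a smooth disc. Then every convex $k$-negative metric on $D$ is retained by a $k$-negative metric on $N$. In particular, $(\mathrm P_j)$ holds for all $j\le J(k)$.
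\end{theorem}

\begin{proof}
Fix $k$ and argue by induction on $n$. We may thus assume $(\mathrm P_j)$ for all $j<n$. Embed the domain $X$ of Proposition \ref{prop:seed} in a coordinate ball disjoint from $D$, and let $Y$ be the closure of $N\setminus X$.

Every component of $Y$ has nonempty boundary. Hence $Y$ has a handle decomposition without $n$-handles in which $D$ is a $0$-handle. Put convex hyperbolic metrics on the other $0$-handles. Repeated use of Lemma \ref{lem:handle} gives a convex $k$-negative metric on $Y$ that retains the given metric on $D$. Proposition \ref{prop:fill} then gives the required metric on $N=X\cup Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
A manifold in $\mathcal C_n$ has a convex metric of negative sectional curvature \cite[Theorem 1.8]{WZ}. The statement $(\mathrm P_j)$ holds for $j\le J(k)$: this is trivial for $k=1$, and it is Theorem \ref{thm:relative} for $k\ge2$. So Lemma \ref{lem:handle} gives a convex $k$-negative metric on $M$. Lemma \ref{lem:replace} replaces its boundary metric by the prescribed one and makes the boundary umbilical. Finally, absorb the added collar into $M$.

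Every $M$ is obtained from a ball by attaching handles of index at most $n-1$. The last assertion follows, because its hypothesis says that $n-1\le J(k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
For $k\ge2$, apply Theorem \ref{thm:neg}. For $k=1$, we repeat the argument of \cite[Proposition 1.7]{WZ} with
\[
M=(\mathbb T^{n-1}\times[0,1])\,\#\,(\Sp^2\times\Sp^{n-2}).
\]
Suppose that a flat boundary metric had an extension with $\sec\le0$. By \cite{ABB}, the manifold $M$ would then be locally $\mathrm{CAT}(0)$, and hence aspherical. But $\pi_2(M)\ne0$.
\end{proof}

\end{document}
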